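\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand\F{\mathbb{F}}
\newcommand\ux{\underline{x}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\codim{\operatorname{codim}}
\newcommand\eps{\epsilon}

\begin{document}
\title{The Genus of a Classical Point Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without machine computation, of the theorem of Frohardt, Guralnick and Magaard that a point action of a classical group of degree $N\ge 10^4$ has genus greater than two. In fact the genus exceeds $1+N/10^4$.
\end{abstract}

\section*{Introduction}

A meromorphic function of degree $N$ on a compact connected Riemann surface of genus $g$ is a branched covering of the sphere. Lifting loops around the branch points gives permutations $x_1,\dots,x_r$ of a general fibre, with product $1$. They generate a transitive group, the \emph{monodromy group}, and their cycle structures determine $g$. By Riemann's existence theorem every such tuple arises in this way. Thus the determination of the monodromy groups of small genus is a problem about generators of permutation groups.

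Guralnick and Thompson \cite{GT} conjectured that, for fixed $g$, only finitely many simple groups other than cyclic and alternating groups occur as composition factors of monodromy groups. Frohardt and Magaard \cite{FM2} settled the last case, that of classical groups acting on subspaces; see \cite{Bu} for a survey. Neftin and Zieve \cite{NZ} have since completed the description of the primitive monodromy groups whose degree is large compared with $g$. For $g\le 2$ one wants a complete list, and this requires explicit bounds on the degree.

For classical groups acting on points such a bound is due to Frohardt, Guralnick and Magaard \cite{FGM}, who proved that $N\ge10^4$ implies $g>2$. Their proof, the only one known to us, runs through the possible signatures separately for $p\ge 11$ and for $p=7,5,3,2$, where $p$ is the characteristic, with calculations verified in GAP. Further arguments then deal with ten exceptional unitary and orthogonal groups and with a table of surviving dimensions.

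We replace this analysis by a comparison of two sums. The Riemann--Hurwitz formula expresses $g$ through a weighted sum of the fixed point ratios of the powers $y$ of the $x_i$. Scott's theorem, applied to the endomorphism ring of the natural module $V$, bounds a sum \emph{with the same weights} of the numbers $h(y)^2$, where $h(y)$ measures by how much an eigenspace of $y$ exceeds half of $V$. The fixed point ratio of $y$ is at most a small constant plus a multiple of $h(y)^2$. One inequality therefore disposes of all but six signatures, whatever the number of branch points and the orders of the generators. The six need only a few lines each.

Several ingredients are borrowed. The strategy of combining Scott's theorem \cite{Sc} with fixed point ratios is that of \cite{FM2,FGM}, and estimates of the shape of Theorem~\ref{fpr}(3) go back to \cite{FM1}. Scott's theorem for the endomorphism ring is a standard tool for rigid tuples \cite{Ka} and Hurwitz groups \cite{DTZ,PT}. Replacing a Jordan form by a diagonal matrix, as in Lemma~\ref{lift}, is familiar from the Deligne--Simpson problem \cite{Ko}. Lemma~\ref{translate} is a case of the translation of tuples used in \cite{GN,FM2,FGM}. What we add is Theorem~\ref{system} and its termwise comparison with the Riemann--Hurwitz formula. We quote only Scott's theorem and standard facts on classical groups and triangle groups.

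\section{Statement of Results}

\begin{definition}
Let $G$ be a transitive group of degree $N$. As in \cite{FGM}, a \emph{normalized generating tuple} is a tuple $\ux=(x_1,\dots,x_r)$ of nonidentity elements that generate $G$ and have product $1$. Its \emph{signature} is $(d_1,\dots,d_r)$, where $d_i$ is the order of $x_i$. Its \emph{genus} $g$ is defined by $2(N+g-1)=\sum\Ind(x_i)$, where $\Ind(x)$ is $N$ minus the number of cycles of $x$. We put
$$\chi=\sum_{i=1}^r\Bigl(1-\frac1{d_i}\Bigr)-2 .$$
\end{definition}

Let $G$ be almost simple with classical socle $S$ and natural module $V=\F_q^n$, of characteristic $p$. A \emph{point} is a $1$-space of $V$. Write $[m]_s=(s^m-1)/(s-1)$, $[m]=[m]_q$, $k=\lfloor n/2\rfloor$ and $q_0=\sqrt q$.

\begin{definition}
A \emph{point action} is an action of $G$ on one of the sets $\Omega$ in Table~\ref{actions}.
\end{definition}

\begin{table}[ht]
\caption{The point actions and their degrees}\label{actions}
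\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
type & conditions & $\Omega$ & $N$\\ \hline
$L$ & $n\ge2$ & all points & $[n]$\\
$Sp$ & $n=2k\ge4$ & all points & $[n]$\\
$O^\pm,\mathbf s$ & $n=2k\ge6$ & singular points & $(q^k\mp1)(q^{k-1}\pm1)/(q-1)$\\
$O^\pm,\mathbf n$ & $n=2k\ge6$ & nonsingular, of one type & $q^{k-1}(q^k\mp1)/(2,q-1)$\\
$O,\mathbf s$ & $nq$ odd, $n\ge5$ & singular points & $[2k]$\\
$O,\delta$ & $nq$ odd, $n\ge5$ & nonsingular, of one type & $q^k(q^k\pm1)/2$\\
$U,\mathbf s$ & $q=q_0^2$, $n\ge3$ & singular points & $(q_0^n-(-1)^n)(q_0^{n-1}+(-1)^n)/(q-1)$\\
$U,\mathbf n$ & $q=q_0^2$, $n\ge3$ & nonsingular points & $q_0^{n-1}(q_0^n-(-1)^n)/(q_0+1)$\\
$Sp,\delta$ & $n=2k\ge4$, $q$ even & quadratic forms of type $\delta$ & $q^k(q^k\pm1)/2$
\end{tabular}
\end{table}

This is the list in \cite{FGM}. In the last line the quadratic forms are those that polarize to the symplectic form. They correspond to the complements to the radical in the orthogonal space of dimension $n+1$, which is the description used in \cite{FGM}. An automorphism of $S$ that is not induced by a semilinear map does not act on $\Omega$, so $G\le P\Gamma L(V)$. Also $S$ is absolutely irreducible on $V$. See \cite{KL} for these facts and for the degrees.

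\begin{thm}\label{main}
Let $(G,\Omega)$ be a point action of degree $N\ge10^4$. Then every normalized generating tuple for $G$ has genus $g>1+N/10^4$. In particular $g>2$.
\end{thm}

We deduce this from two technical results, which use the following notation.

\begin{definition}
For $y\in G$ let $F(y)$ be the number of fixed points of $y$ on $\Omega$, and let $f(y)=F(y)/N$. Call $y$ \emph{linear} if $y\in PGL(V)$. In that case let $m(y)$ be the largest dimension of an eigenspace on $V$ of a representative of $y$ (zero if there is none), and put
$$v(y)=n-m(y),\qquad h(y)=\max\{0,\,n-2v(y)\}.$$
If $y$ is not linear, put $h(y)=0$. Let $e=|G:G\cap PGL(V)|$.
\end{definition}

\begin{thm}\label{system}
Every normalized generating tuple for $G$ satisfies
$$\sum_{i=1}^r\frac1{d_i}\sum_{1\ne y\in\langle x_i\rangle}h(y)^2\ \le\ n^2\chi+\frac2e .$$
\end{thm}

\begin{thm}\label{fpr}
Let $(G,\Omega)$ be a point action of degree $N\ge10^4$, and let $1\ne y\in G$. If $n\le3$, then $f(y)\le1/90$. If $n\ge4$, the following hold.
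\begin{enumerate}
\item If $y$ is not linear, then $f(y)\le3/128$, and $f(y)\le1/120$ in type $Sp,\delta$.
\item If $y$ is linear and $v(y)\ge n/2$, then $f(y)\le1/60$. This bound improves to
\begin{itemize}
\item $1/64$ if $q=4$;
\item $1/95$ if $y$ does not have two eigenspaces of dimension $n/2$;
\item $1/120$ if $q\le3$ or the type is $Sp,\delta$;
\item $1/210$ if $m(y)\le n/2-1$.
\end{itemize}
\item If $y$ is linear and $v=v(y)<n/2$, then
$$f(y)\le q^{-v}+(1-q^{-v})\eta+\beta<q^{-v}+.0144 .$$
Here $\eta=0$ if $\Omega$ consists of all points. Otherwise $\eta=.006$ if $q\le3$ or the type is $Sp,\delta$, and $\eta=.0102$ in the remaining cases. Also $\beta=0$ if $q=2$ or the type is $Sp,\delta$, and otherwise $\beta=[v]/N\le1/240$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{system}}

\begin{thm}[Scott {\cite[Theorem 1]{Sc}}]
Let $H=\langle x_1,\dots,x_r\rangle$ with $x_1\cdots x_r=1$, and let $M$ be a finite-dimensional $H$-module over a field. Then
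$$\sum\codim C_M(x_i)\ge2\dim M-\dim C_M(H)-\dim C_{M^*}(H).$$
\end{thm}

Regard $E=\operatorname{End}_{\F_q}(V)$ as an $\F_pG$-module under conjugation, and put $c(x)=\log_q|C_E(x)|$. The form $\operatorname{Tr}_{\F_q/\F_p}\tr(AA')$ shows that $E$ is self-dual. Since $S$ is absolutely irreducible, $C_E(G)$ is the field of scalars of order $q^{1/e}$. Scott's theorem therefore gives
\begin{equation}\label{scott}
\sum_{i=1}^r c(x_i)\le(r-2)n^2+\frac2e .
\end{equation}
The same holds with $G$ replaced by any subgroup containing $S$.

\begin{lemma}\label{lift}
If $x\in G$ has order $d$, then
$$c(x)\ge\frac1d\sum_{y\in\langle x\rangle}h(y)^2\ge\frac{n^2}d .$$
If $x$ is linear, then also $c(x)\ge m(x)^2+n-m(x)\ge n$.
\end{lemma}

\begin{proof}
Suppose first that $x$ is linear. Over $\overline\F_p$, represent $x$ by a matrix $X$ with $X^d=1$. Write $d=p^ad'$ with $p\nmid d'$. For $\alpha^{d'}=1$ and $1\le j\le p^a$ put
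$$m_{\alpha,j}=\dim\ker(X-\alpha)^j-\dim\ker(X-\alpha)^{j-1}.$$
These numbers have sum $n$, and the usual formula for the centralizer of a Jordan form reads $c(x)=\sum m_{\alpha,j}^2$. If $m(x)\neq0$, it is one of the $m_{\alpha,1}$. The last assertion follows.

Fix an isomorphism $\alpha\mapsto\tilde\alpha$ onto the group of complex $d'$-th roots of unity. List the complex $p^a$-th roots of unity as $\omega_1,\dots,\omega_{p^a}$, so that their orders are nondecreasing. Let $Y$ be a complex diagonal matrix in which $\tilde\alpha\omega_j$ occurs $m_{\alpha,j}$ times. The numbers $\tilde\alpha\omega_j$ are the distinct $d$-th roots of unity, so orthogonality gives
$$\frac1d\sum_{l=1}^d|\tr Y^l|^2=\sum m_{\alpha,j}^2=c(x).$$
Let $p^b$ be the $p$-part of $l$. The $\mu$-eigenspace of $X^l$ is $\bigoplus_{\alpha^l=\mu}\ker(X-\alpha)^{p^b}$. Its dimension is the sum of the $m_{\alpha,j}$ with $\alpha^l=\mu$ and $j\le p^b$, and $\omega_j^l=1$ for these $j$. Hence $Y^l$ has an eigenvalue of multiplicity at least $m(x^l)$. All its eigenvalues have modulus $1$, so $|\tr Y^l|\ge h(x^l)$. As $h(1)=n$, this proves the lemma for linear $x$.

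In general, let $t$ be the order of the field automorphism attached to $x$. Then $x$ acts semilinearly on the $\F_q$-space $C_E(x^t)$, and $x^t$ acts trivially. By Galois descent, $c(x)=c(x^t)/t$. Now apply the linear case to $x^t$, which has order $d/t$.
\end{proof}

Theorem~\ref{system} follows on substituting Lemma~\ref{lift} in (\ref{scott}) and moving the terms with $y=1$ to the right side.

\section{Proof of Theorem~\ref{fpr}}

We assume from now on that $N\ge10^4$.

\subsection{Preliminary results}

\begin{lemma}\label{degrees}
Suppose $n\ge4$.
\begin{enumerate}
\item Either the type is $Sp,\delta$ and $(n,q)=(4,16)$, or $n\ge n'$ and $q\ge q'$ for one of the pairs
$$(n',q')=(4,23),\ (5,11),\ (6,7),\ (7,5),\ (8,4),\ (10,3),\ (14,2).$$
In type $Sp,\delta$ we have $q^n\ge2^{16}$.
\item $\Omega$ consists of all points if $(n,q)$ is $(6,7)$, $(10,3)$ or $(14,2)$, or if $q=2$ and $n$ is odd. If $\Omega$ does not consist of all points, and $q\le3$ or the type is $Sp,\delta$, then $N>29000$.
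\item Outside type $Sp,\delta$ we have $N>q^{n-2}$ and $N\ge120[k]$. Moreover $N\ge128[k]$ if $q=4$, and $N\ge240[k]$ if $q=3$ or $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is read from Table~\ref{actions}. In type $Sp,\delta$, the number $q^n$ is an even power of $2$, and $2^{13}+2^6<10^4$. In the other types $N\le[n]$, and $[n]<10^4$ for $(n,q)=(4,19)$, $(5,9)$, $(6,5)$, $(7,4)$, $(9,3)$, $(13,2)$. This gives (1). For the three pairs in (2), the other degrees are at most $8428$, $9922$, $8256$ respectively. The least degree covered by the last sentence of (2) is $29403$, for $(n,q)=(11,3)$.

The bound $N>q^{n-2}$ is clear. If $n$ is odd, then $N\ge q^k[k]$. Here $q^k\ge240$ unless $(n,q)$ is $(5,11)$, $(5,13)$ or $(7,5)$, where $[k]\le31$, or $(15,2)$, where $N>258[k]$. If $n=4$, then $N\ge125[2]$. If $n\ge6$ is even, then $N\ge(q^{k-1}-1)[k]$, which suffices unless $(n,q)$ is $(6,7)$, $(6,8)$, $(6,9)$, $(8,4)$, $(10,3)$ or $(14,2)$. For these pairs the least degrees $N\ge10^4$ are $19608$, $32704$, $22204$, $10880$, $29524$, $16383$, and $N/[k]$ is $344$, $448$, $244$, $128$, $244$, $129$.
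\end{proof}

\begin{lemma}\label{semilinear}
Let $y$ be attached to a field automorphism of order $t\ge2$, and let $s=q^{1/t}$. Then $y$ fixes at most $[n]_s$ points of $V$. If $t=2$, $\Omega$ consists of the singular points, and $V$ is orthogonal or $n$ is odd, then $F(y)\le2[n-1]_s$.
\end{lemma}

\begin{proof}
Let $Y$ be a semilinear map representing $y$, and put $V_\lambda=\{u:Yu=\lambda u\}$. This is an $\F_s$-space, and an $\F_s$-basis of it is independent over $\F_q$. Each fixed point is spanned by a vector of some $V_\lambda$. By Hilbert's Theorem 90 we need only one $\lambda$ for each value of the norm to $\F_s$. The linear map $Y^t$ acts on $V_\lambda$ as this norm, so the $\F_s$-dimensions of the chosen spaces have sum at most $n$. Thus $y$ fixes at most $[n]_s$ points, and at most $[n-1]_s+1$ unless some $V_\lambda$ has dimension $n$.

Suppose that $V_\lambda$ has dimension $n$, in the situation of the last assertion. The singular vectors of $V_\lambda$ are the zeros of a quadratic form on $V_\lambda$ with coefficients in $\F_q$. This form is nonzero. That is clear if $V$ is orthogonal. If $V$ is unitary, its vanishing would make the Gram matrix of a basis of $V_\lambda$ alternating of odd size, hence singular. So the projective space of $V_\lambda$ has a nonsingular point, and each of the $[n-1]_s$ lines through it contains at most two singular points.
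\end{proof}

In type $Sp,\delta$, let $B$ be the symplectic form and fix a quadratic form $\varphi_0$ polarizing to $B$. All such forms are $\varphi_0+B(u,\cdot)^2$ with $u\in V$, so we may regard $\Omega$ as a subset $C$ of $V$. Each $y\in G$ has a representative $Y$ that preserves $B$ up to a field automorphism, and $y$ acts on the forms by $u\mapsto Yu+u_y$ for some $u_y\in V$. Hence \emph{the forms fixed by $y$ lie in one coset of $C_V(Y)$}.

In the other types, let $C$ be the set of vectors that span points of $\Omega$.

\begin{lemma}\label{equi}
Suppose $n\ge4$, and let $W$ be a subspace of $V$ of codimension $v$ or, in type $Sp,\delta$, a coset of such a subspace. Then
$$|C\cap W|/|C|\le q^{-v}+(1-q^{-v})\eta,$$
with $\eta$ as in Theorem~\ref{fpr}.
\end{lemma}

\begin{proof}
This is clear if $\Omega$ consists of all points, so assume otherwise. For a character $\xi$ of $(V,+)$ let $a(\xi)$ be the mean of $\xi$ on $C$. Expand the indicator function of $W$ in the $q^v$ characters that are constant on $W$. We see that it suffices to prove $|a(\xi)|\le\eta$ for $\xi\ne1$. By Lemma~\ref{degrees}(2), it is enough that $N|a(\xi)|^2\le65/63$, since $65/63<1.02^2$. Parseval's identity gives
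$$\sum_{\xi\ne1}|a(\xi)|^2=\frac{q^n-|C|}{|C|}.$$

In type $Sp,\delta$ the symplectic group is transitive on the nontrivial characters. So $|a(\xi)|$ is constant on them, and $N|a(\xi)|^2\le1$.

In the orthogonal and unitary types, use the form to identify the characters with vectors. Then $a$ is invariant under isometries and scalars. By Witt's theorem, the orbits of these on nonzero vectors are the cones over the classes of points in Table~\ref{actions}. Each such cone has at least $M=\frac{63}{64}q^{n-1}$ elements, because in the orthogonal case Lemma~\ref{degrees} gives $q^{k-1}\ge64$ for even $n$ and $q^k\ge64$ for odd $n$. Since $|C|=(q-1)N\ge M$, we obtain
$$N|a(\xi)|^2\le\frac{q^n-M}{(q-1)M}=\frac{64q-63}{63(q-1)}\le\frac{65}{63}.\qedhere$$
\end{proof}

\subsection{The estimates}

\emph{Dimension at most $3$.} If $n=2$, then $F(y)\le\sqrt q+1$ and $N=q+1$, so $f(y)\le.0101$. Let $n=3$. Then $F(y)\le q+\sqrt q+1$, by counting points in eigenspaces or by Lemma~\ref{semilinear}. This gives $f(y)\le1/90$ in type $L$, where $q\ge101$, and in type $U,\mathbf n$, where $q_0\ge11$. In type $U,\mathbf s$ we have $N=q_0^3+1$ with $q_0\ge23$, and a line contains at most $q_0+1$ singular points. With Lemma~\ref{semilinear} this gives
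$$F(y)\le\max\{2q_0+2,\ q^{2/3}+q^{1/3}+1\}\le N/90 .$$
From now on $n\ge4$.

\medskip\noindent
\emph{Type $Sp,\delta$.} Here $F(y)\le|C_V(Y)|$ and $N\ge q^k(q^k-1)/2$, with $q^k\ge256$. If $y$ is not linear, or if $v(y)\ge n/2$, then $|C_V(Y)|\le q^k$ and $f(y)\le2/255$. If $m(y)\le n/2-1$, then $f(y)\le1/255$. Part (3) follows from Lemma~\ref{equi}. We now exclude this type.

\medskip\noindent
\emph{Part (1).} We apply Lemma~\ref{semilinear}. If $t\ge3$, then
$$F(y)<2q^{(n-1)/3}\le2q^{(n-2)/2}<2\sqrt N,$$
so $f(y)<1/50$. Let $t=2$.

If $\Omega$ consists of the singular points of an orthogonal space, then
$$f(y)\le\frac{2[n-1]_{q_0}}{q^{n-2}}<\frac2{(q_0-1)q_0^{n-3}} .$$
The pairs $(n,q)=(6,9)$ and $(8,4)$ give $N<10^4$, and $q$ is odd if $n$ is odd. So $(n,q_0)$ is componentwise at least one of $(5,5)$, $(6,4)$, $(7,3)$, $(10,2)$, and $f(y)<1/50$.

In the other types, Table~\ref{actions} gives $(q-1)N\ge(q_0^n-1)(q_0^{n-1}-\iota)$, where $\iota=n-2k$. Hence
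$$f(y)\le\frac{q_0+1}{q_0^{n-1}-\iota}.$$
This decreases in $n$ and $q_0$, and is at most $3/128$ for $(n,q_0)=(4,7)$, $(5,4)$, $(6,3)$, $(8,2)$. By Lemma~\ref{degrees}(1) only $(n,q_0)=(4,5)$ remains, and there $F(y)\le156$.

\medskip\noindent
\emph{Part (2).} We have $F(y)\le\sum[m_\lambda]$, where the $m_\lambda$ are the dimensions of the eigenspaces of $y$. There are at most $q-1$ of them, each is at most $k$, and their sum is at most $n$. We use the convexity of $m\mapsto[m]$ and Lemma~\ref{degrees}(3).

If $q\le3$, then $F(y)\le(q-1)[k]\le N/120$. If $n$ is odd, then $F(y)\le2[k]+1\le N/95$. If $n$ is even and $q\ge4$, then $F(y)\le2[k]$, which gives the bounds $1/60$ and $1/64$. If in addition $y$ does not have two eigenspaces of dimension $k$, then
$$F(y)\le[k]+[k-1]+1\le\tfrac54[k]+1\le N/96+1\le N/95 .$$

Finally let $m(y)\le k-1$. Then $F(y)\le(q-1)[k-1]$, which is at most $N/240$ if $q\le3$ or $n$ is odd. If $n=4$, then $F(y)\le4$. Otherwise $n=2k\ge6$ and $q\ge4$, with $q\ge7$ if $k=3$, and
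$$F(y)\le2[k-1]+[2]\le(2/q+q^{2-k})[k]\le\tfrac9{16}[k]<N/210 .$$

\medskip\noindent
\emph{Part (3).} Apply Lemma~\ref{equi} to the largest eigenspace. The other eigenspaces span a space of dimension at most $v$, and there are none if $q=2$. Lemma~\ref{degrees}(3) gives $[v]\le N/240$, since $[v]\le[k]$ for odd $n$ and $[v]\le[k]/q$ for even $n$. This proves Theorem~\ref{fpr}.

\section{Proof of Theorem~\ref{main}}

\subsection{Initial reductions}

Let $\ux$ be a normalized generating tuple for $G$. An element $x$ of order $d$ has $\frac1d\sum_{y\in\langle x\rangle}F(y)$ cycles. Hence
$$\frac{2g-2}N=\chi-T,\qquad\text{where}\quad T=\sum_{i=1}^r\frac1{d_i}\sum_{1\ne y\in\langle x_i\rangle}f(y).$$
We must show that $\chi-T>1/5000$. Note that the weights $1/d_i$ in the double sum add up to $\chi+2$.

A finite group with a generating tuple for which $\chi\le0$ is solvable or isomorphic to $A_5$ \cite[Proposition 2.4]{GT}. So $\chi>0$, and hence $\chi\ge1/42$, with $\chi\ge1/6$ if $r\ge4$. Braid moves allow us to assume that $d_1\le\dots\le d_r$. The signatures with $\chi<1/12$ are then
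\begin{equation}\label{six}
(2,3,d)\quad(7\le d\le11)\qquad\text{and}\qquad(2,4,5).
\end{equation}

If $n\le3$, then $T\le(\chi+2)/90$ by Theorem~\ref{fpr}, so $\chi-T\ge1/756$. We assume from now on that $n\ge4$.

\subsection{The general signature}

Define $\gamma$ and $\eps$ as follows, type $Sp,\delta$ being always assigned to case I.
\begin{center}
\begin{tabular}{c|cccc}
 & I: $q=2$ or $Sp,\delta$ & II: $q=3$ & III: $q=4$ & IV: $q\ge5$\\ \hline
$\gamma$ & $1$ & $1$ & $.97$ & $.97$\\
$\eps$ & $1/120$ & $1/95$ & $1/64$ & $1/60$
\end{tabular}
\end{center}

\begin{lemma}\label{majorant}
If $y\ne1$ is linear, then $\displaystyle f(y)\le\eps+\frac{\gamma\,h(y)^2}{q(n-2)^2}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{fpr}(2) we may assume that $v=v(y)<n/2$. Put
$$R=\frac{(n-2v)^2}{q(n-2)^2}.$$

Suppose that $q=2$ and that $n$ is $14$ or odd. Then $\Omega$ consists of all points and $f(y)\le2^{-v}$. This is less than $1/120$ if $v\ge7$. For $1\le v\le6$ it is at most $1/120+(14-2v)^2/288\le\eps+R$.

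In all other cases we claim that $q^{-v}\le R$, that is, $q^{v-1}(n-2v)^2\ge(n-2)^2$. The left side is log-concave in $v$, and equality holds at $v=1$. So it suffices to check the largest integer $v<n/2$. For odd $n$ the claim then reads $q^{(n-3)/2}\ge(n-2)^2$, which holds for $(n,q)=(5,11)$, $(7,5)$, $(9,4)$, $(11,3)$. For even $n$ it reads $4q^{(n-4)/2}\ge(n-2)^2$, which holds for $n=4$ and for $(6,7)$, $(8,4)$, $(10,3)$, $(16,2)$. From these pairs the inequalities persist when $q$ increases or $n$ increases by $2$. The claim follows from Lemma~\ref{degrees}(1).

Theorem~\ref{fpr}(3) now gives
$$f(y)-\gamma R\le(1-\gamma)q^{-v}+(1-q^{-v})\eta+\beta .$$
The right side is at most $.006$ in case I, and at most $.006+1/240<1/95$ in case II. In cases III and IV it is at most $.0102+.0198\cdot4^{-v}+\beta$. This is less than $1/64$, because $\beta\le10^{-4}$ if $v=1$ and $\beta\le1/240$ if $v\ge2$.
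\end{proof}

\begin{prop}\label{general}
If $\chi\ge1/12$, then $\chi-T\ge1/4000$.
\end{prop}

\begin{proof}
We have $2\le24\chi$, so the total weight $\chi+2$ in $T$ is at most $25\chi$. Let $w$ be the total weight of the terms in which $y$ is not linear. Then $w\le25\chi$, and $w=0$ if $e=1$. If $q=4$, the number of nonlinear $x_i$ is even and equal to $2w$. In that case $w\le12\chi$: indeed $w\le1$ if $r=3$; $w\le2$ and $\chi\ge1/6$ if $r=4$; and $w\le r/2\le5\chi$ if $r\ge5$.

Sum Lemma~\ref{majorant} over the linear terms and apply Theorem~\ref{system}. Bound the other terms by Theorem~\ref{fpr}(1). The result is
$$\frac T\chi\ \le\ \gamma\,\frac{n^2+24/e}{q(n-2)^2}+25\eps+\Bigl(\frac3{128}-\eps\Bigr)\frac w\chi ,$$
where the last term may be omitted in case I. The first term decreases in $n$ and $q$, so its maximum can be read from Lemma~\ref{degrees}(1). Note that $q\ge8$ in case IV if $e\ge2$. We obtain the following bounds.
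\begin{center}
\begin{tabular}{lcl}
case & worst $(n,q)$ & bound for $T/\chi$\\ \hline
I & $(14,2)$ & $.764+.209$\\
II & $(10,3)$ & $.646+.264$\\
III, $e=1$ & $(8,4)$ & $.593+.391$\\
III, $e=2$ & $(8,4)$ & $.512+.391+.094$\\
IV, $e=1$ & $(7,5)$ & $.567+.417$\\
IV, $e\ge2$ & $(6,8)$ & $.364+.417+.170$
\end{tabular}
\end{center}
Thus $T\le.997\chi$, and $\chi-T\ge.003/12$.
\end{proof}

\subsection{System bounds}

For the signatures (\ref{six}) we use the fact that a few conjugates of each power of a generator generate an irreducible group. Say that $y$ is \emph{$j$-generating} if some $j$ conjugates of $y$ generate a subgroup containing $S$. Recall that every nontrivial normal subgroup of $G$ contains $S$.

\begin{lemma}\label{translate}
Let $(a,b,z)$ be a normalized generating triple for $G$.
\begin{enumerate}
\item Each member is $j$-generating, where $j$ is the order of either of the other two.
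\item Let $l\ge2$ and $z^l\ne1$. If the triangle group $\Delta$ of type $(o(a),o(b),l)$ is finite, then $z^l$ is $(|\Delta|/l-1)$-generating.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two members generate $G$, so the conjugates of one under the powers of another generate a normal subgroup. This proves (1).

For (2), let $\Gamma$ be the free product of $\langle a\rangle$ and $\langle b\rangle$, which maps onto both $G$ and $\Delta$. Let $\Delta$ act on the sphere, and remove the $|\Delta|/l$ points lying over the third branch point. The kernel of $\Gamma\to\Delta$ is the fundamental group of this punctured sphere. So it is generated by $|\Delta|/l-1$ conjugates of $(ab)^{-l}$. Its image in $G$ is a nontrivial normal subgroup.
\end{proof}

\begin{lemma}\label{bounds}
Let $y$ and $z$ be nonidentity elements of $G$.
\begin{enumerate}
\item If $y$ is linear and $j$-generating, then $v(y)\ge n/j$. If $j=2$, then $f(y)\le1/95$.
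\item If $y$ is not linear, or if $v(y)\ge n/j$, then $f(y)$ is at most $1/32$, $.077$, $.14$, $.348$ for $j=3,4,5,11$ respectively. If $j=5$ and $q$ is a square, then $f(y)\le.077$.
\item Suppose that $\langle y,z\rangle\ge S$ and $z$ is linear. If $y$ is linear, then $m(z)\le v(y)$. In any case, $f(y)\le3/128$ or $f(z)\le1/210$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The largest eigenspaces of the $j$ conjugates have zero intersection, since $S$ fixes no point. So $jv(y)\ge n$. Let $j=2$, and let $y_1,y_2$ be the two conjugates. If $y$ had two eigenspaces of dimension $n/2$, then (\ref{scott}) for the triple $(y_1,y_2,(y_1y_2)^{-1})$ and Lemma~\ref{lift} would give $n^2/2+n^2/2+n\le n^2+2$. This is false, so Theorem~\ref{fpr}(2) applies.

(2) By Theorem~\ref{fpr} we may assume that $y$ is linear and $v=v(y)<n/2$, so that $f(y)<q^{-v}+.0144$. By Lemma~\ref{degrees}(1), $q^v$ is at least $16$, $8$, $3$ for $j=4,5,11$, and at least $16$ if $j=5$ and $q$ is a square. For $j=3$ we have $q^v\ge64$ unless $(n,q)$ is $(6,7)$, $(14,2)$ or $(15,2)$. In these cases $\Omega$ consists of all points, so $f(y)\le1/49+1/240$ in the first and $f(y)\le2^{-5}$ in the other two.

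(3) We may assume that $y$ is linear. As in (1), $m(z)\le v(y)$. If $v(y)\le n/2-1$, then $f(z)\le1/210$. If $v(y)\ge n/2$, then $f(y)\le1/60$. If $v(y)=(n-1)/2$, then $q^{v(y)}\ge121$ and $f(y)<1/121+.0144<3/128$.
\end{proof}

\subsection{Completion of the Proof}

\begin{prop}\label{23d}
If the signature is $(2,3,d)$ with $7\le d\le11$, then $\chi-T>1/5000$.
\end{prop}

\begin{proof}
By Lemma~\ref{translate}, the elements $x_1$, $x_2$, $x_3$, $x_3^2$, $x_3^3$, $x_3^4$, $x_3^5$ are $j$-generating for $j=3,2,2,2,3,5,11$ respectively. We bound their fixed point ratios by Lemma~\ref{bounds} and Theorem~\ref{fpr}(1). If $d=9$, then
$$T\le\Bigl(\frac12+\frac29\Bigr)\frac1{32}+\frac43\cdot\frac3{128}<.054,$$
while $\chi=1/18>.055$.

Let $d\ne9$. The group $G/(G\cap PGL(V))$ is cyclic, so $e$ divides $(6,d)$, which is $1$ or $2$. Thus $x_2$ and $x_3^2$ are linear, $f(x_2)\le1/95$, and $f(x_3)\le f(x_3^2)\le1/95$. Since $f(x_1)\le1/32$, Lemma~\ref{bounds}(3) gives
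$$\frac12f(x_1)+\frac23f(x_2)\le\max\Bigl\{\frac3{256}+\frac2{285},\ \frac1{64}+\frac1{315}\Bigr\}<.0188 .$$

If $e=1$, we claim that $f(x_3)\le1/210$. By (\ref{scott}) and Lemma~\ref{lift}, $c(x_3)\le n^2/6+2$. If $m(x_3)\ge(n-1)/2$, then Lemma~\ref{lift} also gives $c(x_3)\ge(n^2+3)/4$, which is impossible for $n\ge4$. So $m(x_3)\le n/2-1$, and the claim follows.

If $e=2$, then $q$ is a square. Adding the contribution of $\langle x_3\rangle$, we get the following.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
 & bound for $T$ & $\chi$\\ \hline
$d=7$ & $.0188+\frac67\cdot\frac1{210}<.0229$ & $1/42>.0238$\\
$d=8$, $e=1$ & $.0188+\frac12\cdot\frac1{210}+\frac14\cdot\frac1{95}+\frac18(.14)<.0414$ & $1/24>.0416$\\
$d=8$, $e=2$ & $.0188+\frac34\cdot\frac1{95}+\frac18(.077)<.0364$ & $1/24>.0416$\\
$d=10$ & $.0188+\frac45\cdot\frac1{95}+\frac1{10}(.348)<.0621$ & $1/15>.0666$\\
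$d=11$ & $.0188+\frac{10}{11}\cdot\frac1{95}<.0284$ & $5/66>.0757$
\end{tabular}
\end{center}
In each line $\chi-T>.0002$.
\end{proof}

\begin{prop}\label{245}
If the signature is $(2,4,5)$, then $\chi-T>1/1000$.
\end{prop}

\begin{proof}
Here $\chi=.05$ and
$$T=\tfrac12\bigl(f(x_1)+f(x_2)\bigr)+\tfrac14f(x_2^2)+\tfrac45f(x_3).$$
We have $e\le2$. The elements $x_2^2$ and $x_3$ are linear, and $x_1$ is linear if and only if $x_2$ is. By Lemma~\ref{translate}, $x_2$ and $x_3$ are $2$-generating, and $x_1$ and $x_2^2$ are $4$-generating. The relation $(x_2x_3)^2=1$ shows that $\langle x_2^2,x_3\rangle$ contains $x_2^{-1}x_3x_2$. This subgroup is therefore normal and contains $S$. Lemma~\ref{bounds} gives
$$\frac14f(x_2^2)+\frac45f(x_3)\le\max\Bigl\{\frac3{512}+\frac4{475},\ \frac{.077}4+\frac4{1050}\Bigr\}<.0231 .$$
If $x_1$ is not linear, or if $v(x_1)\ge n/3$, then
$$f(x_1)+f(x_2)\le\max\Bigl\{\frac3{64},\ \frac1{32}+\frac1{95}\Bigr\}=\frac3{64},$$
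and $T<.0466$.

Suppose that $x_1$ is linear and $v(x_1)<n/3$. Then $h(x_1)\ge(n+2)/3$, while Theorem~\ref{system} gives
$$2h(x_1)^2+h(x_2^2)^2\le n^2/5+8 .$$
These inequalities are incompatible for $n\ge7$. For $n\le6$ we have $v(x_1)=1$ and $h(x_1)=n-2$, which forces $n=4$ and $h(x_2^2)=0$. By Lemma~\ref{bounds}(3), $m(x_2)$ and $m(x_3)$ are at most $1=n/2-1$. Hence
$$T\le\frac{.077}2+\frac14\cdot\frac1{60}+\frac{13}{10}\cdot\frac1{210}<.0489 .\qedhere$$
\end{proof}

Propositions~\ref{general}, \ref{23d} and \ref{245} cover all signatures. Hence $2g-2>N/5000$, and Theorem~\ref{main} is proved.

\end{document}
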